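\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ed}{\mathsf{ed}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\mathinner{.\,.\allowbreak}}
\newcommand{\Zp}{\mathbb{Z}_{+}}
\newcommand{\eSigma}{\bar{\Sigma}}

\setlist{nosep,topsep=1ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Weighted Edit Distance Computation: A Short Proof for Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given two strings of length at most $n$, a threshold $k$, and arbitrary edit
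costs of at least one, the algorithm of Das, Gilbert, Hajiaghayi, Kociumaka, and
Saha (STOC'23) computes the weighted edit distance, or reports that it exceeds
$k$, in $\Oh(n+k^5)$ time. It rewrites the input into a small equivalent
instance. This takes the Landau--Vishkin algorithm, data structures for longest
common extensions and for periods of substrings, and the Periodicity Lemma.

We prove the same theorem with none of these tools. Two short exchange arguments
show that the leftmost optimal alignment makes all its edits within $\Oh(k^2)$
blocks of $\Oh(k^2)$ positions each. Exact pattern matching finds these blocks,
and the textbook dynamic program is run on them alone.
\end{abstract}

\section{Introduction}

The edit distance of two strings of length at most $n$ has been computable in
$\Oh(n^2)$ time for over fifty years, even when the cost of an edit depends on
the characters involved~\cite{WF74}. If every edit costs at least one and only
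distances up to $k$ matter, then $\Oh(nk)$ time suffices~\cite{Ukk85}. For unit
costs, the greedy method of Myers~\cite{Mye86} and of Landau and
Vishkin~\cite{LV88} takes $\Oh(n+k^2)$ time. That method fails with weights,
because it may pay to make an edit while the next two characters still agree.

Das, Gilbert, Hajiaghayi, Kociumaka, and Saha~\cite{DGHKS23} overcame this
obstacle and solved the weighted problem in $\Oh(n+k^5)$ time. In this paper, we
give an elementary proof of their theorem. The only result we use without proof
is linear-time exact pattern matching.

\subsection{Related Work}

\paragraph{Arbitrary Weights:}
The algorithm of~\cite{DGHKS23} first computes an optimal unweighted alignment
using~\cite{LV88}. In every fragment that this alignment matches perfectly, it
caps the exponents of all short periods and then cuts out the middle part. Each
of the two rewriting rules is shown to preserve the distance. The linear-time
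implementation of the first rule needs longest common extension queries,
2-period queries, and the Periodicity Lemma~\cite{FW65}. Cassis, Kociumaka, and
Wellnitz~\cite{CKW23} improved the running time to
$\Oh(n+\sqrt{nk^3}\log^3 n)$ by adding divide and conquer, a new compressibility
measure, planar shortest paths, and Monge matrices.

\paragraph{Restricted Weights:}
For integer weights up to $W$, Gorbachev and Kociumaka~\cite{GK25} achieve
$\Oh(n+Wk^2\log^2 n)$ time. Wang~\cite{Wan26} gives a simple $\Oh(n+k^2)$-time
algorithm for weights that form an integer metric. That algorithm relies on both
integrality and the triangle inequality, neither of which is assumed here.

\subsection{Our Contribution}

Let $\eSigma=\Sigma\cup\{\eps\}$, where $\Sigma$ is the alphabet and $\eps$ is
the empty string. A \emph{weight function} is a map
$w:\eSigma\times\eSigma\to\mathbb{R}_{\ge 0}\cup\{\infty\}$ with $w(a,a)=0$ for
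all $a$ and $w(a,b)\ge 1$ for all $a\ne b$. As in~\cite{DGHKS23}, weights can be
looked up, added, and compared in constant time. We write $\ed^w(X,Y)$ for the
least cost of an alignment of $X$ onto $Y$ (Definition~\ref{def:alignment}). The
value $\ed^w_{\le k}(X,Y)$ equals $\ed^w(X,Y)$ if this is at most $k$, and it
equals $\infty$ otherwise. We reprove \cite[Theorem~1.1]{DGHKS23}.

\begin{restatable}{theorem}{weighted}\label{thm:main}
There is a deterministic algorithm that, for strings $X,Y$ of length at most
$n$, a threshold $k\in\Zp$, and any weight function $w$, computes
$\ed^w_{\le k}(X,Y)$ in $\Oh(n+k^5)$ time.
\end{restatable}

Our algorithm only tests characters for equality, so it needs no integer
alphabet. The contribution is the simplicity of the proof: the running time does
not improve on~\cite{CKW23}, and we do not treat the extensions to tree and Dyck
edit distance given in~\cite{DGHKS23}.

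\subsection{Overview}

An alignment is a path in a grid, and a diagonal of the grid is \emph{free} on
an interval of columns if $X$ and $Y$ agree there at the corresponding shift. We
cut the columns into blocks of width $\Theta(k^2)$ and count the free diagonals
around each block.
\begin{enumerate}
\item If two diagonals are free around a block, then any edit in the block can
be moved to the left without changing the cost. So the leftmost optimal
alignment makes edits only in the remaining blocks, which we call \emph{rigid}.
\item The blocks split greedily into at most $k+1$ segments, each with a
diagonal that is free up to its last block. An optimal alignment must visit this
diagonal within the first $\Oh(k)$ rigid blocks of the segment and again within
the last $\Oh(k)$. It makes no edit between the two visits.
\end{enumerate}
This leaves $\Oh(k^2)$ blocks in which edits must be allowed, and dynamic
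programming takes $\Oh(k^3)$ time for each. The strings are never modified. We
only forbid edits, so no distance can decrease, and it suffices to show that one
optimal alignment survives. The extremal choice in the first step means that we
never have to locate or shorten a periodic region.

\paragraph{Origin of the Ideas}
The split into a periodic and an aperiodic case is due to~\cite{DGHKS23}, as are
the pigeonhole arguments that find an unedited period and that force an
alignment onto a given diagonal. Our Lemmas~\ref{lem:shift}
and~\ref{lem:shortcut} take the place of their Lemmas~2.9 and~2.11 (arXiv
numbering). The translation symmetry of the grid in periodic regions is
exploited in~\cite{CKW23}. Inferring periodicity from several matching diagonals
appears in~\cite{GKS19}, and greedy partitions into fragments that match at a
small shift appear in~\cite{KS20,BCR20}; these three papers approximate the
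unweighted distance.

\section{String Edit Distance}

\subsection{Preliminaries}

We write $[i\dd j]$ and $[i\dd j)$ for closed and half-open intervals of
integers. Strings are indexed from $0$, and $X[i\dd j)=X[i]\cdots X[j-1]$.
Throughout, $X$, $Y$, $k$, and $w$ are as in Theorem~\ref{thm:main}.

\begin{theorem}[Knuth, Morris, and Pratt~\cite{KMP77}]\label{thm:kmp}
All occurrences of a non-empty string $P$ in a string $T$ can be listed
deterministically in $\Oh(|P|+|T|)$ time, using only equality tests on
characters.
\end{theorem}

\subsection{Alignments and Free Diagonals}

\begin{definition}\label{def:alignment}
The \emph{alignment graph} has vertex set $[0\dd |X|]\times[0\dd |Y|]$ and the
following edges, whenever both endpoints are vertices:
\begin{itemize}
\item $(x,y)\to(x+1,y)$ of cost $w(X[x],\eps)$;
\item $(x,y)\to(x,y+1)$ of cost $w(\eps,Y[y])$;
\item $(x,y)\to(x+1,y+1)$ of cost $w(X[x],Y[y])$.
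\end{itemize}
An edge of the third kind with $X[x]=Y[y]$ is a \emph{match}, and every other
edge is an \emph{edit}. An \emph{alignment} is a path from $(0,0)$ to
$(|X|,|Y|)$. It is \emph{optimal} if its total cost is the minimum,
$\ed^w(X,Y)$.
\end{definition}

The vertex $(x,y)$ lies in \emph{column} $x$ and on \emph{diagonal} $y-x$. An
edge lies in the column of its tail. A diagonal $d\in[-k\dd k]$ is \emph{free}
on a set $I$ of integers if, for every $x\in I$, the characters $X[x]$ and
$Y[x+d]$ exist and are equal.

\begin{fact}\label{fct:basic}
Let $\A$ be an alignment of cost at most $k$.
\begin{enumerate}[label=(\alph*)]
\item $\A$ has at most $k$ edits and visits only diagonals in $[-k\dd k]$.
\item If a non-empty interval $I\subseteq[0\dd |X|)$ of columns contains no edit
of $\A$, then $\A$ crosses $I$ by $|I|$ consecutive matches along a diagonal
that is free on $I$.
\end{enumerate}
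\end{fact}
\begin{proof}
An edit costs at least one and changes the diagonal by at most one, whereas a
match does not change it. This gives (a). For (b), note that $\A$ has an edge in
every column of $I$, and that each such edge is a match and thus leads to the
next column on the same diagonal.
\end{proof}

\subsection{Combinatorial Foundations}

Let $L=2k(k+1)$ and $m=\lfloor |X|/L\rfloor$. For an integer $b$, let
$B_b=[bL\dd (b+1)L)$, and let $F_b$ be the set of diagonals that are free on
$B_b$. The \emph{blocks} $B_0,\ldots,B_m$ cover all columns. Note that
$F_{-1}=F_m=F_{m+1}=\emptyset$, since each of the three intervals contains an
integer outside $[0\dd |X|)$.

\begin{definition}\label{def:rigid}
The \emph{window} of a block $B_b$ is $W_b=B_{b-1}\cup B_b\cup B_{b+1}$. The
block is \emph{rigid} if at most one diagonal is free on its window, that is, if
$|F_{b-1}\cap F_b\cap F_{b+1}|\le 1$.
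\end{definition}

\begin{lemma}\label{lem:shift}
If $\ed^w(X,Y)\le k$, then some optimal alignment has all its edits in rigid
blocks.
\end{lemma}
\begin{proof}
Choose an optimal alignment $\A$ that minimizes the sum of the columns of its
edits. Suppose that $\A$ has an edit $e$ in a block $B_b$ that is not rigid.
Then $W_b\subseteq[0\dd |X|)$, and two diagonals $d<d'$ are free on $W_b$. Let
$p=d'-d\le 2k$.

Cut each of $B_{b-1}$ and $B_{b+1}$ into $k+1$ intervals of $2k$ columns, and
discard the two intervals at the ends of $W_b$. On each side of $B_b$, there
remain $k$ intervals. As $\A$ has at most $k-1$ edits besides $e$, one interval
on each side contains no edit. By Fact~\ref{fct:basic}, we can thus split $\A$
into subpaths
\[\A=\alpha\,\mu\,\beta\,\nu\,\gamma,\]
where $\beta$ contains $e$, each of $\mu$ and $\nu$ consists of $p$ matches, and
every edge of $\beta\nu$ has a tail $(x,y)$ with
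$[x-2k\dd x+2k]\subseteq W_b$.

For such a tail, $|y-x|\le k$, so the three positions $x$, $x-p$, and $y-d'$
belong to $W_b$. Since $Y[z+d]=X[z]=Y[z+d']$ for all $z\in W_b$, we get
\[X[x-p]=Y[x+d]=X[x]\qquad\text{and}\qquad Y[y-p]=X[y-d']=Y[y].\]
Hence, translating $\beta\nu$ by $(-p,-p)$ yields a path $\beta'\nu'$ whose edges
involve the same characters and have the same costs. This path starts where
$\mu$ starts, and it ends where $\nu$ starts (Figure~\ref{fig:shift}).
Therefore, $\alpha\,\beta'\,\nu'\,\nu\,\gamma$ is an optimal alignment as well.
The edits of $\beta$, including $e$, have moved $p$ columns to the left, and all
other edits are unchanged. This contradicts the choice of $\A$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1cm,y=0.6cm]
\draw (0,1.6) rectangle (2,2.6) node[midway] {$\alpha$};
\draw[fill=green!20] (2,1.6) rectangle (3.2,2.6) node[midway] {$\mu$};
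\draw[fill=gray!25] (3.2,1.6) rectangle (7.2,2.6) node[midway] {$\beta$};
\draw[fill=green!20] (7.2,1.6) rectangle (8.4,2.6) node[midway] {$\nu$};
\draw (8.4,1.6) rectangle (10.4,2.6) node[midway] {$\gamma$};
\draw (0,0) rectangle (2,1) node[midway] {$\alpha$};
\draw[fill=gray!25] (2,0) rectangle (6,1) node[midway] {$\beta'$};
\draw[fill=green!20] (6,0) rectangle (7.2,1) node[midway] {$\nu'$};
\draw[fill=green!20] (7.2,0) rectangle (8.4,1) node[midway] {$\nu$};
\draw (8.4,0) rectangle (10.4,1) node[midway] {$\gamma$};
\draw[dashed] (3.2,1.6) -- (2,1);
\draw[dashed] (8.4,1.6) -- (7.2,1);
\end{tikzpicture}
\caption{The exchange in Lemma~\ref{lem:shift}, drawn by columns. Each green
piece consists of $p$ matches.}\label{fig:shift}
\end{figure}

Next, we group consecutive blocks into \emph{segments}. We scan $B_0,\ldots,B_m$
from left to right and close the current segment as soon as no diagonal is free
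on the union of its blocks. Thus, a segment $B_s,\ldots,B_t$ satisfies
$F_s\cap\cdots\cap F_t=\emptyset$ and, if $s<t$, also
$F_s\cap\cdots\cap F_{t-1}\ne\emptyset$. Since $F_m=\emptyset$, the last segment
closes at $B_m$.

\begin{fact}\label{fct:segments}
If $\ed^w(X,Y)\le k$, then there are at most $k+1$ segments.
\end{fact}
\begin{proof}
Every segment but the last lies within $[0\dd |X|)$ and has no free diagonal. By
Fact~\ref{fct:basic}, it contains one of the at most $k$ edits of a fixed
optimal alignment.
\end{proof}

\begin{definition}\label{def:active}
The \emph{active} blocks are the first $3k+3$ and the last $3k+3$ rigid blocks
of each segment (all its rigid blocks, if there are fewer). In particular, $B_m$
is active.
\end{definition}

\begin{lemma}\label{lem:shortcut}
If $\ed^w(X,Y)\le k$, then some optimal alignment has all its edits in active
blocks.
\end{lemma}
\begin{proof}
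Let $\A$ be the alignment of Lemma~\ref{lem:shift}. Suppose that it has an edit
$e$ in a block $B_b$ that is not active, and let $B_s,\ldots,B_t$ be the segment
of $B_b$. As $B_b$ is rigid, the segment has at least $3k+3$ rigid blocks on
each side of $B_b$. In particular, $s<t$, so some diagonal $d$ is free on
$I=B_s\cup\cdots\cup B_{t-1}$.

All blocks of the segment except $B_s$, $B_{t-1}$, and $B_t$ have their windows
inside $I$. So, on each side of $B_b$, at least $3k+1$ rigid blocks have their
windows inside $I$. A column belongs to at most three windows, so at most $3k$
windows contain an edit of $\A$. Hence, there are rigid blocks $B_a$ and $B_c$,
with $a<b<c$, whose windows lie inside $I$ and contain no edit of $\A$.

By Fact~\ref{fct:basic}, $\A$ crosses each of $W_a$ and $W_c$ along a diagonal
that is free on that window. By rigidity, this diagonal is $d$ in both cases.
Thus, $\A$ visits $(aL,aL+d)$ before $e$ and $(cL,cL+d)$ after $e$, paying at
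least one in between. But diagonal $d$ is free on $I$, so it connects these two
vertices at cost zero. This contradicts the optimality of $\A$.
\end{proof}

\subsection{Algorithm}

\weighted*
\begin{proof}
If $\bigl||X|-|Y|\bigr|>k$, we return $\infty$, which is correct by
Fact~\ref{fct:basic}. Otherwise, we proceed in two phases.

\emph{Finding the active blocks.}
For $b\in[0\dd m)$, a diagonal $d\in[-k\dd k]$ belongs to $F_b$ if and only if
$X[bL\dd (b+1)L)$ occurs in $Y$ at position $bL+d$. All these occurrences lie in
one fragment of $Y$ of length at most $L+2k$, so Theorem~\ref{thm:kmp} yields
$F_b$ in $\Oh(L)$ time. We store each $F_b$ as an array of $2k+1$ bits. By
intersecting these arrays, we find the rigid blocks and the segments, and thus
the active blocks, in $\Oh(k)$ time per block. The total time is $\Oh(n+k)$. If
there are more than $k+1$ segments, we return $\infty$, which is correct by
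Fact~\ref{fct:segments}. Otherwise, at most $6(k+1)^2$ blocks are active.

\emph{Dynamic programming.}
Let $H$ be the alignment graph restricted to the diagonals in $[-k\dd k]$, with
all edits outside the active blocks removed. Let $\Delta$ be the distance from
$(0,0)$ to $(|X|,|Y|)$ in $H$. Since $H$ is a subgraph, $\Delta\ge\ed^w(X,Y)$.
By Lemma~\ref{lem:shortcut} and Fact~\ref{fct:basic}, equality holds if
$\ed^w(X,Y)\le k$. So it suffices to compute $\Delta$ and to return it if
$\Delta\le k$, returning $\infty$ otherwise.

For $b\in[0\dd m]$ and $d\in[-k\dd k]$, let $D_b[d]$ be the least cost of a path
in $H$ from $(0,0)$ to $(bL,bL+d)$ whose edges all lie in blocks before $B_b$
(or $\infty$ if there is none). We have $D_0[0]=0$ and $D_0[d]=\infty$ for
$d\ne 0$. We process $B_0,\ldots,B_m$ in order, without ever building all
of~$H$.
\begin{itemize}
\item If $B_b$ is not active, then $b<m$, and all edges of $H$ in $B_b$ are
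matches. Hence, $D_{b+1}[d]=D_b[d]$ for $d\in F_b$, and $D_{b+1}[d]=\infty$ for
$d\notin F_b$. This takes $\Oh(k)$ time.
\item If $B_b$ is active, we label the vertices of $H$ in column $bL$ according
to $D_b$, and those in the next $L$ columns with $\infty$. We then relax the
edges of $H$ in $B_b$ in the lexicographic order of their tails, which is a
topological order. For $b<m$, the resulting labels in column $(b+1)L$ give
$D_{b+1}$. For $b=m$, the label of $(|X|,|Y|)$ is $\Delta$. This takes
$\Oh(kL)=\Oh(k^3)$ time.
\end{itemize}
The inactive blocks take $\Oh(mk)=\Oh(n)$ time in total, and the active blocks
take $\Oh(k^2\cdot k^3)$ time. The overall running time is $\Oh(n+k^5)$.
\end{proof}

\end{document}
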